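\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rob}{\mathcal R}
\newcommand{\Per}{\mathcal L}
\newcommand{\Epi}{\mathsf{Epi}}
\newcommand{\Mono}{\mathsf{Mono}}
\newcommand{\Int}{\operatorname{int}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{corr}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}

\begin{document}
\title{Robust Local Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MacPherson and Patel bound the homology of the fibers of a map to a manifold from below by persistent local systems. They prove that these survive perturbations that are small in terms of the map. We show that no radius works for all maps. We then construct a replacement, the robust local system, which is defined for every continuous map and is stable under perturbations of every size. It cannot be improved. After fiberwise suspension and thickening, a piecewise linear map can be deformed until its persistent and robust local systems have the same rank. Over the rationals, and unless the manifold is a surface, it can be deformed until the Betti number of a given fiber equals that rank. For surfaces this last statement is false.
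\end{abstract}

\section{Introduction}

Let $f:X\to M$ be a continuous map to a manifold. How much of the homology of a fiber $f^{-1}p$ is forced on the fibers of the maps near $f$? MacPherson and Patel \cite{MP} give a lower bound for perturbations that are small compared with the features of $f$. We give one for perturbations of every size, and we show that it is the best possible in a stable sense.

\paragraph{Conventions.}
The manifold $M$ is a topological manifold without boundary, of dimension $m\ge1$. It need not be compact or orientable, and $X$ is an arbitrary topological space unless we say otherwise. Homology and cohomology are singular, with coefficients in a field $k$. For a closed set $Z\subseteq X$, let $\check H^j(Z)$ be the direct limit of $H^j$ over the open neighborhoods of $Z$, and let $\beta_j(Z)$ be its dimension. For a subpolyhedron of a polyhedron this is the usual Betti number. We write PL for piecewise linear and $I$ for $[-1,1]$. Given a metric on $M$ and an open set $U$, put $U^\epsilon=\{q : d(q,M\setminus U)>\epsilon\}$.

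\paragraph{Persistent Local Systems.}
To a constructible map $f$ to an oriented manifold, \cite{MP} attaches a bisheaf in each degree $j$. From it they extract a local system $\Per^j_f(U)$ over each connected open set $U$. Its rank $\mathcal P^j_f(U)$ is the persistent dimension. Their main theorem \cite[Theorem 9.1 and Corollary 9.2]{MP} assumes that $M$ is compact. It gives a neighborhood of $f$, determined by a triangulation adapted to $f$, in which every constructible $g$ has a bisheaf related to that of $f$ by canonical maps. As a result $\Per^j_f(U)$ survives as a subquotient of the persistent local system of $g$ over a slightly smaller set. They point out that this theorem is local \cite[Example 10.3]{MP}.

One would like the same conclusion over $U^\epsilon$ for all $\epsilon$-close maps, with no smallness condition depending on $f$, as in ordinary persistent homology. This is false for every $m\ge2$. Example \ref{ex:unstable} gives, for every $\epsilon>0$, two $\epsilon$-close PL maps with $\mathcal P^0_f(M)=1$ and with $g$ not surjective. So a global theorem needs a smaller local system.

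\paragraph{Controlled Homotopies.}
A large perturbation has to come with a homotopy, since the identity of a sphere is at finite distance from a constant map. The \emph{track} of $x$ under a homotopy $f_\tau$ is the path $\gamma_x(\tau)=f_\tau(x)$. Let $V\subseteq U$ be open in $M$, and give the path space $U^{[0,1]}$ the compact-open topology. A homotopy is
\begin{itemize}
\item \emph{$(V,U)$-controlled} if, for each compact $C\subseteq V$, the tracks that meet $C$ lie in a compact subset of $U^{[0,1]}$;
\item a \emph{deformation in $U$} if its non-constant tracks lie in a compact subset of $U^{[0,1]}$.
\end{itemize}
For compact $X$, control says only that every track meeting $V$ stays in $U$.

\paragraph{Robust Local Systems.}
For every continuous $f:X\to M$ and every open $U\subseteq M$, we construct a local system $\Rob^j_f(U)$ over $U$ with the following properties.
\begin{enumerate}
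\item Relation to the fibers: The stalk at $p$ is a subquotient of $\check H^j(f^{-1}p)$. It is all of it when $f$ is a fiber bundle over $U$ (Proposition \ref{prop:fibers}).
\item Global stability: If a $(V,U)$-controlled homotopy joins $f$ to $g$, then $\Rob^j_f(U)|_V$ is a subquotient of $\Rob^j_g(V)$ (Theorem \ref{thm:stability}). For example, when $M=\R^m$ this holds with $V=U^\epsilon$ for every $\epsilon$ and all continuous $f,g$ with $\sup|f-g|\le\epsilon$. When $X$ is compact, $\Rob^j_f(M)$ is a homotopy invariant of $f$.
\item Relation to persistence: For a proper PL map to an oriented manifold, the dual of $\Rob^j_f(U)$ is a subquotient of $\Per^j_f(U)$. The two agree when $U$ is an open star and when $m=1$ (Proposition \ref{prop:compare}).
\end{enumerate}

\paragraph{Optimality.}
The zero local system is also stable, so the real question is whether we have discarded too much. A \emph{stabilization} of $f$ of height $N$ is obtained by suspending every fiber $N$ times and then thickening the domain (Definition \ref{defn:stab}). This shifts degrees by $N$ and changes neither the bisheaf nor the robust local system. Let $f$ be a PL map on a compact polyhedron, let $U$ be connected, and let $p\in U$. Let $g$ range over the PL maps obtained from stabilizations of $f$ by deformations in $U$. Theorem \ref{thm:optimal} says that
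\begin{align*}
\operatorname{rank}\Rob^j_f(U)&=\min_g\ \mathcal P^{j+N}_g(U) &&\text{for every $k$ and every oriented $M$,}\\
\operatorname{rank}\Rob^j_f(U)&=\min_g\ \beta_{j+N}(g^{-1}p) &&\text{for $k=\Q$ and $m\neq2$.}
\end{align*}
The first formula says that our rank is exactly the part of the persistent dimension that stabilization and deformation cannot remove. The second says that no better bound on the Betti numbers of deformed fibers can be read off from the bisheaf, or from anything else that stabilization preserves. Examples \ref{ex:hopf} and \ref{ex:surface} show that the second formula fails without stabilization, in positive characteristic, and for $m=2$. We do not determine the minimal Betti number in those cases.

\paragraph{Earlier Work.}
Robust homology of a single fiber is the subject of the well groups of Edelsbrunner, Morozov and Patel \cite{EMP}, which are understood for $M=\R$ \cite{BEMP}. For $M=\R^m$, Franek and Kr\v{c}\'al \cite{FK} prove that the image of the cap product over a ball lies in the well group, an idea they credit to Patel. They prove equality in the top degree for manifold domains in a range of dimensions. Over a ball, our local system is the dual of this cap image (Proposition \ref{prop:euclid}), so what is new there is the optimality. One of their perturbations, on $S^2\times B^4$, is a prototype for Proposition \ref{prop:sweep}.

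The derived direct image is known to be stable in an interleaving distance \cite{Curry,KS,PS}, and our Lemma \ref{lem:thicken} is in the spirit of the thickenings used there. Recording an intersection in a homotopy fiber goes back to Hatcher and Quinn \cite{HQ}; see also Klein and Williams \cite{KW} and Koschorke \cite{Ko}. Gon\c{c}alves and Wong \cite{GW} detect cohomology of preimages throughout a homotopy class of maps between manifolds. Our second formula resembles the Wecken theorems of coincidence theory \cite{Ko}, which minimize the number of points or components rather than higher Betti numbers.

\paragraph{This paper.}
The construction of $\Rob^j_f(U)_p$ has three steps.
\begin{enumerate}
\item Take a cohomology class of the homotopy fiber of $f^{-1}U\to U$ over $p$.
\item Restrict it to a neighborhood of $f^{-1}p$ and multiply by the local orientation class.
\item Discard it if the product dies along some cube, of any dimension, mapped into $U$.
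\end{enumerate}
Sections \ref{sec:probes} and \ref{sec:robust} make this precise. Section \ref{sec:stability} proves stability, and Section \ref{sec:compare} compares the result with \cite{MP}. Sections \ref{sec:stabilization} and \ref{sec:optimal} prove optimality. Section \ref{sec:examples} contains the counterexamples.

\section{Probes}\label{sec:probes}

Probes test whether a class near one fiber can be carried along a family of fibers. In this section we fix $f:X\to M$, an open set $U\subseteq M$, and a point $p\in U$.

For a closed subset $K$ of a space $E$, write $H^*(E|K)=H^*(E,E\setminus K)$, and likewise in homology. By excision this depends only on a neighborhood of $K$, and it is a module over $\check H^*(K)$. For closed sets $K\subseteq K'$, we say that a class of $H^*(E|K)$ \emph{dies in} $K'$ if its image in $H^*(E|K')$ is zero. Let $\mu_n$ generate $H^n(\R^n|0)$. If $T\subseteq\R^n$ is compact, convex, and contains $0$, the K\"unneth theorem gives an isomorphism
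\begin{equation}\label{eq:kunneth}
\times\mu_n: H^i(E|K)\longrightarrow H^{i+n}(E\times\R^n\,|\,K\times T).
\end{equation}
When convenient, we extend a map on $I^n$ to $\R^n$ by the nearest point retraction.

\begin{defn}
A \textbf{probe} at $p$ in $U$ is a continuous map $\phi:I^n\to U$ with $\phi(0)=p$, for some $n\ge0$. Its coincidence set
\[K_\phi=K_\phi(f)=\{(x,t)\in X\times I^n : f(x)=\phi(t)\}\]
is closed in $X\times\R^n$ and contains $f^{-1}p\times0$. The probe \textbf{kills} $b\in H^i(X|f^{-1}p)$ if $b\times\mu_n$ dies in $K_\phi$.
\end{defn}

\begin{lem}\label{lem:graph}
Let $\psi:I^n\times I^l\to U$ be a probe at $p$, and let $K\subseteq X\times I^n$ be a closed set containing $f^{-1}p\times0$. Let $\sigma:O\to\R^l$ be continuous on an open neighborhood $O$ of $K$ in $X\times\R^n$, and zero on $f^{-1}p\times0$. Suppose that the graph of $\sigma|_K$ lies in $K_\psi$. If $b\times\mu_n$ dies in $K$, then $\psi$ kills $b$.
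\end{lem}
\begin{proof}
The class $b\times\mu_n\times\mu_l$ dies in $K\times0$. The homeomorphisms $S_\tau(x,t,w)=(x,t,w+\tau\sigma(x,t))$ of $O\times\R^l$ fix $f^{-1}p\times0\times0$ pointwise. So $S_1$ acts trivially on cohomology with this support. The class therefore dies in $S_1(K\times0)$, which lies in $K_\psi$.
\end{proof}

\begin{corr}\label{corr:directed}
Finitely many classes that are each killed by a probe are killed by a single probe. In particular, the killed classes form a subspace.
\end{corr}
\begin{proof}
The union $I^{n}\times0\cup0\times I^{l}$ is a retract of $I^{n+l}$. Hence any two probes are the restrictions of one probe to complementary coordinate subspaces. Apply Lemma \ref{lem:graph} with $\sigma=0$.
\end{proof}

Embed $U$ as a closed subset of some $\R^l$, with the maximum norm, and let $\pi$ retract a neighborhood onto $U$. Let $\delta:U\to(0,\infty)$ be any continuous function such that $\pi$ is defined on $q+\delta(q)I^l$ for all $q$. For a probe $\phi:I^n\to U$, put
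\begin{align*}
K^\delta_\phi(f)&=\{(x,t)\in f^{-1}U\times I^n : |f(x)-\phi(t)|\le\delta(\phi(t))\},\\
\phi^\delta(t,w)&=\pi\big(\phi(t)+\delta(\phi(t))\,w\big),\qquad (t,w)\in I^n\times I^l.
\end{align*}
The next lemma trades an error of size $\delta$ for extra dimensions in the probe. It is the reason that errors will not accumulate along a homotopy.

\begin{lem}\label{lem:thicken}
If $b\times\mu_n$ dies in $K^\delta_\phi(f)$, then the probe $\phi^\delta$ kills $b$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:graph} with $\sigma(x,t)=(f(x)-\phi(t))/\delta(\phi(t))$.
\end{proof}

We also need isotopy extension for a point, with parameters.

\begin{lem}\label{lem:lift}
For every probe $\phi$ there is a homeomorphism $(q,t)\mapsto(h_t(q),t)$ of $M\times I^n$ such that $h_0=\mathrm{id}$, $h_t(p)=\phi(t)$, and all the $h_t$ are the identity outside one compact subset of $U$. It can be chosen PL if $M$ and $\phi$ are PL.
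\end{lem}
\begin{proof}
Let $U'$ be a connected open neighborhood of $\phi(I^n)$ with compact closure in $U$. Let $G$ be the group of homeomorphisms that are the identity outside $U'$. Cut-off translations in charts give local sections of the evaluation map $G\to U'$ at $p$. So this map is a fiber bundle, and $\phi$ lifts. The PL case is Hudson's extension theorem for $n$-isotopies \cite{Hudson}, applied to a point.
\end{proof}

\section{Robust Local Systems}\label{sec:robust}

We now define the stalks of the robust local system and compute them in two cases. That they form a local system will follow from deformation invariance in the next section.

The path fibration of $f$ over $U$ is
\[E_f(U)=\{(x,\gamma)\in X\times U^{[0,1]} : \gamma(0)=f(x)\}\longrightarrow U,\qquad (x,\gamma)\mapsto\gamma(1).\]
Its fiber $Y_p=Y_p(f)$ is the homotopy fiber. The groups $H^j(Y_p)$ form a local system $\mathcal H^j_f(U)$. Let $B\subseteq U$ be a \emph{ball} around $p$, by which we mean an open neighborhood homeomorphic to $\R^m$. A class $c\in H^j(Y_p)$ extends uniquely to the part of $E_f(U)$ over $B$. Pulling back along $x\mapsto(x,\text{constant path})$ gives a class $c_B\in H^j(f^{-1}B)$, whose image in $\check H^j(f^{-1}p)$ does not depend on $B$. Choose a generator $o_p$ of $H^m(M|p)$ and put
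\[\theta(c)=\theta_f(c)=c_B\smile f^*o_p\ \in\ H^{j+m}(X|f^{-1}p).\]

\begin{defn}
A class $c\in H^j(Y_p)$ is \textbf{fragile} if some probe at $p$ in $U$ kills $\theta(c)$. The stalk $\Rob^j_f(U)_p$ of the \textbf{robust local system} is the quotient of $H^j(Y_p)$ by the subspace of fragile classes.
\end{defn}

The choice of $o_p$ does not affect this definition, so no orientation of $M$ is needed.

\begin{prop}\label{prop:fibers}
The space $\Rob^j_f(U)_p$ is a quotient of the image of $H^j(Y_p)\to\check H^j(f^{-1}p)$. If $f$ is a fiber bundle over $U$, then $\Rob^j_f(U)_p\cong H^j(f^{-1}p)$.
\end{prop}
\begin{proof}
A class that restricts to zero has $\theta(c)=0$, so it is fragile. Suppose now that $f$ is a fiber bundle over $U$. Then $H^j(Y_p)\cong H^j(f^{-1}p)$, and $\theta$ is an isomorphism by \eqref{eq:kunneth}. Given a probe $\phi$, take $h_t$ from Lemma \ref{lem:lift}. The map $(x,t)\mapsto(h_t^{-1}f(x),t)$ is a fiber bundle over $U\times\R^n$, hence trivial over $B\times\R^n$. The set $K_\phi$ is the preimage of $p\times I^n$. By \eqref{eq:kunneth}, enlarging the support from the preimage of $(p,0)$ to $K_\phi$ is an isomorphism. So $\phi$ kills no nonzero class.
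\end{proof}

\begin{prop}\label{prop:euclid}
Suppose that $\R^m\to U$ is a covering map that sends $0$ to $p$, and let $\tilde f:\tilde X\to\R^m$ be the pullback of $f$. A class $b\in H^i(X|f^{-1}p)=H^i(\tilde X|\tilde f^{-1}0)$ is killed by a probe if and only if it dies in $\tilde f^{-1}C$ for some compact set $C\ni0$. Consequently
\[\Rob^j_f(U)_p\cong\operatorname{im}\Big(\smile\tilde f^*\mu_m: H^j(\tilde X)\longrightarrow\varinjlim_C H^{j+m}(\tilde X|\tilde f^{-1}C)\Big).\]
\end{prop}
\begin{proof}
A probe $\phi$ lifts to a probe $\tilde\phi$ at $0$. The local homeomorphism $\R^m\times\R^n\to U\times\R^n$ is injective on the compact graph of $\tilde\phi$, hence on a neighborhood of it. So $K_\phi$ and $K_{\tilde\phi}$ have homeomorphic neighborhoods, and $\phi$ kills $b$ exactly when $\tilde\phi$ does. If so, and if $C$ is the image of $\tilde\phi$, then $b\times\mu_n$ dies in $\tilde f^{-1}C\times I^n$. By \eqref{eq:kunneth}, $b$ dies in $\tilde f^{-1}C$.

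Conversely, suppose that $b$ dies in $\tilde f^{-1}C$, and rescale so that $C\subseteq I^m$. Lemma \ref{lem:graph}, with $n=0$ and $\sigma=\tilde f$, shows that the inclusion of $I^m$ kills $b$. The formula follows because $Y_p\simeq\tilde X$.
\end{proof}

\section{Stability}\label{sec:stability}

The proof of stability has three stages: a commutative square, invariance under deformations, and a cut-off argument. The square is dual to the one from which the bisheaf maps of \cite[Theorem 9.1]{MP} are assembled. It needs neither constructibility nor smallness.

\begin{lem}\label{lem:square}
Let $f_\tau$ be a homotopy from $f$ to $g$. Let $p\in C\subseteq D$, where $C$ and $D$ are closed in $M$, and suppose that every track meeting $C$ lies in $D$. Then the following square commutes:
\[\xymatrix{
\check H^j(f^{-1}D)\ar[r]\ar[d]_{\smile f^*o_p}&\check H^j(g^{-1}C)\ar[d]^{\smile g^*o_p}\\
H^{j+m}(X|f^{-1}D)&H^{j+m}(X|g^{-1}C).\ar[l]}\]
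\end{lem}
\begin{proof}
We have $g^{-1}C\subseteq f^{-1}D$, and $f_\tau$ is a homotopy of maps of pairs $(X,X\setminus f^{-1}D)\to(M,M\setminus p)$. So $f^*o_p=g^*o_p$ in $H^m(X|f^{-1}D)$.
\end{proof}

A deformation in $U$ from $f$ to $g$ gives a fiber homotopy equivalence
\begin{equation}\label{eq:Phi}
\Phi:E_g(U)\to E_f(U),\qquad (x,\gamma)\mapsto(x,\gamma_x*\gamma),
\end{equation}
where $*$ is concatenation of paths.

\begin{prop}\label{prop:deform}
For a deformation in $U$, a class $c\in H^j(Y_p(f))$ is fragile if and only if $\Phi^*c$ is fragile. Hence $\Rob^j_f(U)_p\cong\Rob^j_g(U)_p$.
\end{prop}
\begin{proof}
The set $f_\tau^{-1}U$ does not depend on $\tau$, so we may assume that it is $X$. Choose $\delta$ as in Lemma \ref{lem:thicken}, so small that $D=\{q\in U:|q-p|\le\delta(p)\}$ lies in a ball $B\subseteq U$. The non-constant tracks are uniformly equicontinuous and stay in a compact subset of $U$. After cutting the homotopy into finitely many pieces, we may therefore assume that
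\begin{equation}\label{eq:small}
|f_\tau(x)-f_{\tau'}(x)|\le\delta(f_\tau(x))\quad\text{for all }x,\tau,\tau'.
\end{equation}
In particular, every track through $p$ lies in $D$.

Put $c'=\Phi^*c$. The points whose tracks lie in $B$ form an open neighborhood of $g^{-1}p$. On this neighborhood $c'_B=c_B$, as one sees by shrinking each track to its initial point. By Lemma \ref{lem:square} with $C=\{p\}$, the classes $\theta_g(c')$ and $\theta_f(c)$ have the same image in $H^{j+m}(X|f^{-1}D)$.

Suppose that $\phi$ kills $\theta_g(c')$. By \eqref{eq:small}, the set $K^\delta_\phi(f)$ contains $K_\phi(g)$. It also contains $f^{-1}D\times0$. The first inclusion shows that $\theta_g(c')\times\mu_n$ dies in $K^\delta_\phi(f)$, and the second then shows that $\theta_f(c)\times\mu_n$ dies there too. By Lemma \ref{lem:thicken}, $c$ is fragile. The converse follows by reversing the deformation.
\end{proof}

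\begin{prop}
The monodromy of $\mathcal H^j_f(U)$ preserves fragile classes. So the stalks $\Rob^j_f(U)_p$ form a quotient local system $\Rob^j_f(U)$ of $\mathcal H^j_f(U)$.
\end{prop}
\begin{proof}
Let $\alpha$ be a path in $U$ from $p$ to $q$. Lemma \ref{lem:lift} gives an isotopy $h_\tau$, compactly supported in $U$, with $h_0=\mathrm{id}$ and $h_\tau(p)=\alpha(\tau)$. The homeomorphism $Y_p(f)\to Y_q(h_1f)$ given by $(x,\gamma)\mapsto(x,h_1\gamma)$ preserves fragility, because $h_1$ carries probes to probes. The deformation $h_\tau f$ gives an equivalence $Y_q(h_1f)\to Y_q(f)$, which preserves fragility by Proposition \ref{prop:deform}. The squares $(\tau,\tau')\mapsto h_\tau(\gamma(\tau'))$ show that the composite is homotopic to the monodromy $(x,\gamma)\mapsto(x,\gamma*\alpha)$.
\end{proof}

\begin{thm}\label{thm:stability}
Let $f,g:X\to M$ be continuous, and let $V\subseteq U$ be open in $M$. A $(V,U)$-controlled homotopy from $f$ to $g$ determines a local system $\mathcal I$ over $V$, together with a surjection and an injection
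\[\Rob^j_f(U)|_V\twoheadleftarrow\mathcal I\hookrightarrow\Rob^j_g(V).\]
In particular, $\beta_j(g^{-1}p)\ge\dim\Rob^j_f(U)_p$ for every $p\in V$.
\end{thm}
\begin{proof}
Formula \eqref{eq:Phi} defines a map $\Phi:E_g(V)\to E_f(U)|_V$ over $V$. Let $\mathcal I$ be the image of
\[\mathcal H^j_f(U)|_V\xrightarrow{\ \Phi^*\ }\mathcal H^j_g(V)\longrightarrow\Rob^j_g(V).\]
It suffices to show that every class $c$ in the kernel, at a point $p\in V$, is fragile for $f$ in $U$.

Let $\phi$ be a probe in $V$ that kills $\theta_g(\Phi^*c)$. Choose a compact neighborhood $C\subseteq V$ of its image. Choose a continuous function $\chi:M\to[0,1]$ that equals $1$ on $C$ and has compact support in $V$. Put
\[\lambda(x)=\max_\tau\chi(f_\tau(x)),\qquad f'_\tau(x)=f_{\lambda(x)\tau}(x),\qquad g'=f'_1.\]
A non-constant track of $f'_\tau$ is an initial segment of a track of $f_\tau$ that meets the support of $\chi$. So $f'_\tau$ is a deformation in $U$. Let $\Phi'$ be its equivalence \eqref{eq:Phi}.

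If $\lambda(x)<1$, the whole track of $x$ misses $C$. Thus $g'^{-1}C=g^{-1}C$, and the two homotopies agree on this set. It follows that $K_\phi(g')=K_\phi(g)$. Computing with a ball inside $C$, we also get $\theta_{g'}(\Phi'^*c)=\theta_g(\Phi^*c)$. So $\Phi'^*c$ is fragile for $g'$ in $U$, and $c$ is fragile by Proposition \ref{prop:deform}. The bound on Betti numbers follows from Proposition \ref{prop:fibers}.
\end{proof}

\begin{corr}\label{corr:metric}
In each of the following cases, $\Rob^j_f(U)|_{U^\epsilon}$ is a subquotient of $\Rob^j_g(U^\epsilon)$ for every open set $U$.
\begin{enumerate}
\item $X$ is compact, and $f$ and $g$ are joined by a homotopy whose tracks have diameter at most $\epsilon$.
\item $M$ is a complete Riemannian manifold, $\sup d(f,g)\le\epsilon$, and $\epsilon$ is less than the injectivity radius.
\item $M$ is compact, and $\sup d(f,g)\le\eta$ for a certain $\eta>0$ that depends only on $(M,d)$ and $\epsilon$.
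\end{enumerate}
Moreover, homotopic maps on a compact space $X$ have isomorphic local systems $\Rob^j(M)$.
\end{corr}
\begin{proof}
In each case there is a $(U^\epsilon,U)$-controlled homotopy. In the first, the points whose tracks meet a compact set form a compact subset of $X$. In the second, use shortest geodesics. In the third, embed $M$ in a Euclidean space and use $\pi((1-\tau)f+\tau g)$. Finally, every homotopy of a compact space is a deformation in $M$.
\end{proof}

\section{Comparison with Persistent Local Systems}\label{sec:compare}

In this section $M$ is an oriented PL manifold and $f$ is a proper PL map, so that both constructions apply and all stalks are finite-dimensional. We first recall the construction of \cite{MP} in terms of stalks.

The bisheaf of $f$ in degree $j$ consists of a sheaf $\overline F$, a cosheaf $\underline F$, and the cap products
\[\frown f^*o_p:\ \overline F_p=H_{j+m}(X|f^{-1}p)\longrightarrow H_j(f^{-1}p)=\underline F_p.\]
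For a small closed conical neighborhood $D$ of $p$, we have $\overline F_p\cong H_{j+m}(X|f^{-1}D)$ and $\underline F_p\cong H_j(f^{-1}D)$. This gives structure maps $\overline F_p\to\overline F_q$ and $\underline F_q\to\underline F_p$ for $q\in\Int D$. Let $\Epi$ be the largest subsheaf of $\overline F|_U$ whose structure maps are surjective. Let $\Mono$ be the largest quotient of $\underline F|_U$ whose structure maps are injective. Then $\Per^j_f(U)$ is the image of $\Epi\to\Mono$.

\begin{prop}\label{prop:compare}
Let $U$ be connected. The dual of $\Rob^j_f(U)$ is a subquotient of $\Per^j_f(U)$. They are isomorphic if $m=1$, or if $U$ is the open star of a vertex in a triangulation for which $f$ is simplicial.
\end{prop}
\begin{proof}
Let $A_p\subseteq\overline F_p$ be the annihilator of the killed classes in $H^{j+m}(X|f^{-1}p)$. Let $Q_p$ be the image of $\underline F_p$ in $H_j(Y_p)$. By definition, the dual of $\Rob^j_f(U)_p$ is the image of $A_p\to Q_p$. The structure maps of $Q$ are injective, because $Q$ lies in a local system. So $Q$ is a quotient of $\Mono$.

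We claim that $\overline F_p\to\overline F_q$ maps $A_p$ onto $A_q$. Dually, suppose that $q_1,q_2\in\Int D$ and that classes $b_i\in H^{j+m}(X|f^{-1}q_i)$ have the same image in $H^{j+m}(X|f^{-1}D)$. It suffices to show that if a probe $\phi$ at $q_1$ kills $b_1$, then $b_2$ is killed. Take $h_t$ from Lemma \ref{lem:lift}. The set
\[K=\{(x,t)\in X\times I^n : h_t^{-1}f(x)\in D\}\]
contains both $K_\phi$ and $f^{-1}D\times0$, so $b_2\times\mu_n$ dies in $K$. Choose a chart $\R^m\subseteq U$ in which $q_2=0$ and $D\subseteq I^m$. Lemma \ref{lem:graph}, with $\sigma(x,t)=h_t^{-1}f(x)$, shows that the probe $(t,w)\mapsto h_t(w)$ kills $b_2$. This proves the claim. Hence $A$ is a subsheaf of $\Epi$, and the first assertion follows.

Suppose that $U$ is the open star of $p$. By Proposition \ref{prop:euclid}, the dual of $\Rob^j_f(U)_p$ is the whole image of $\overline F_p\to\underline F_p$. The stalk of $\Per^j_f(U)$ is a subquotient of this image, so the two agree.

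Suppose that $m=1$, and pull back to the universal cover $\R$ of $U$. An element of $\Epi_p$ extends to a section over any compact interval $C$ around $p$. By Mayer--Vietoris it comes from $H_{j+1}(\tilde X|\tilde f^{-1}C)$. By Proposition \ref{prop:euclid} it lies in $A_p$, so $A=\Epi$. Also by Mayer--Vietoris, the colimit of $\underline F$ over $C$ injects into $H_j(\tilde f^{-1}C)$. So an element of $\underline F_p$ that vanishes in $H_j(\tilde X)$ vanishes in the colimit of $\Mono$ over some $C$. Each term of a zigzag of injections injects into the colimit, so this element vanishes in $\Mono_p$. Thus $Q=\Mono$.
\end{proof}

\section{Stabilization}\label{sec:stabilization}

We now prepare the proof of optimality. A fiber can have too much homology in two ways: its image in the homotopy fiber can be too large, and the map to the homotopy fiber can have a kernel. Proposition \ref{prop:sweep} removes the first excess, and Lemma \ref{lem:attach} is the tool for removing the second.

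In this section and the next, $M$ is a PL manifold, $f:X\to M$ is a PL map on a compact polyhedron, $U$ is a connected open set, and $p\in U$. Put $r=\dim\Rob^j_f(U)_p$, which is finite. For standard PL topology we refer to \cite{RS}.

Choose a PL embedding of $X$ in a cube $I^a$ that misses a point $y_0$. Together with $f$, it makes $X$ a subpolyhedron of $M\times I^a$. For $N\ge1$, let
\[L=(I^a\times\partial I^N)\cup(y_0\times I^N),\qquad \Sigma^NX=(X\times I^N)\cup(M\times L)\ \subseteq\ M\times I^a\times I^N.\]
Let $\Sigma^Nf:\Sigma^NX\to M$ be the projection. The polyhedron $L$ is contractible. So each fiber of $\Sigma^Nf$ has the homotopy type of the $N$-fold reduced suspension of the fiber of $f$ with a disjoint base point added. The same holds for the homotopy fibers.

\begin{defn}\label{defn:stab}
A \textbf{stabilization} of $f$ of height $N$ is a map $f'=\Sigma^Nf\circ\rho$. Here $\rho:X'\to\Sigma^NX$ is the PL retraction given by a finite sequence of elementary collapses.
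\end{defn}

\begin{lem}\label{lem:stab}
The bisheaf of $f'$ in degree $j+N$ (for oriented $M$) and the local system $\Rob^{j+N}_{f'}(U)$ are isomorphic to those of $f$ in degree $j$.
\end{lem}
\begin{proof}
The retraction $\rho$ is a fiber homotopy equivalence over $M$, so we may assume that $f'=\Sigma^Nf$. The subspace $M\times L$ is a fiberwise deformation retract of the complement of $X\times0$. Its own complement is $X\times\Int I^N$. Consider the cohomology of homotopy fibers, of preimages of balls, and with supports in fibers or coincidence sets. In each case, the cross product with $\mu_N$ identifies the group for $f$ with the group for $f'$ relative to $M\times L$. These identifications commute with $\theta$ and with enlargement of supports, up to sign. The groups for $M\times L$ are those of the identity map of $M$. They split off, and they contribute only to the bisheaf and homotopy fiber in degree zero. Since $j+N>0$, the lemma follows.
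\end{proof}

\begin{prop}\label{prop:sweep}
There are $N\ge1$ and a PL map $g$, obtained from $\Sigma^Nf$ by a deformation in $U$, with the following properties. Put $J=j+N$ and $Z=g^{-1}p$.
\begin{enumerate}
\item[(a)] The map $H_J(Z)\to H_J(Y_p(g))$ has rank $r$.
\item[(b)] Both $Z$ and $Y_p(g)$ are $(e-1)$-connected, for some $e\ge2$ with $e\le J\le2e-2$.
\end{enumerate}
\end{prop}
\begin{proof}
The idea is to use the suspension coordinates to sweep the point $p$ along a probe.

\emph{The probe.} The space $H^{j+m}(X|f^{-1}p)$ is finite-dimensional. By Corollary \ref{corr:directed}, a single probe $\phi_0$ kills $\theta(c)$ for all fragile $c$. In Lemma \ref{lem:thicken}, take the embedding and $\pi$ to be PL, and take $\delta$ constant near the image of $\phi_0$. If $\phi_1$ is a PL probe close enough to $\phi_0$, then $K_{\phi_0}\subseteq K^\delta_{\phi_1}$. So the PL probe $\phi_1^\delta$ kills the same classes. Precompose it with $t\mapsto2t$ and the retraction onto the cube. We obtain a PL probe $\phi:I^n\to U$ such that $\theta(c)\times\mu_n$ dies in
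\[K=K_\phi\cap(X\times\tfrac12I^n)\]
for every fragile $c$.

\emph{The deformation.} Choose a PL chart $\R^m\subseteq U$ with $p=0$. Lemma \ref{lem:lift} gives PL families with $h_t(p)=\phi(t)$ for $t\in I^n$, and $h'_w(p)=w$ for $w\in I^m$. Let $e=j+n+m+2$ and $N=n+m+e$, so that $J=2e-2$. Write points of $I^N$ as $s=(t,w,v)$, and put $\hat h_s=h_th'_w$. Define
\[g_\tau(q,y,s)=\hat h_{\tau s}^{-1}(q)\quad\text{for }(q,y,s)\in\Sigma^NX.\]
This is a deformation in $U$ from $\Sigma^Nf$ to the PL map $g=g_1$. A point $(q,y,s)$ lies in $Z$ exactly when $q=h_t(w)$.

\emph{Proof of (b).} The homotopy fiber is an $N$-fold suspension, so it is $(N-1)$-connected. Forgetting $q$ embeds $Z$ in $P\times I^e$, where $P=I^a\times I^{n+m}$. The equation $q=h_t(w)$ does not involve $v$. So the image has the form $(P_0\times I^e)\cup(P\times\partial I^e)$, for a nonempty subpolyhedron $P_0\subseteq P$. This is homotopy equivalent to the join $P_0*S^{e-1}$, which is $(e-1)$-connected.

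\emph{Proof of (a).} By Lemma \ref{lem:stab} and Propositions \ref{prop:deform} and \ref{prop:fibers}, the rank is at least $r$. Every class in $H^J(Y_p(g))\cong H^J(Y_p(\Sigma^Nf))$ is represented by $c\times\mu_N$ for a unique $c\in H^j(Y_p(f))$. It remains to show that this class restricts to zero on $Z$ when $c$ is fragile.

The open subset $Z\cap(X\times\Int I^N)$ of $Z$ is identified, by forgetting $w$, with $O\times\Int I^e$. Here
\[O=\{(x,t)\in X\times\Int I^n : h_t^{-1}f(x)\in\Int I^m\}\]
is an open neighborhood of $K$ in $X\times\R^n$, and on it $w=h_t^{-1}f(x)$. The map $Z\to Y_p(\Sigma^Nf)$ sends a point to that point together with its track. It preserves the coordinate $s$. So the restricted class comes from a class supported on $f^{-1}p\times0\times0\subseteq O\times\Int I^e$. Near this support the tracks stay in a ball $B$ around $p$, and the class is
\[c_B\smile t^*\mu_n\smile w^*\mu_m\smile v^*\mu_e.\]
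Near the support, the functions $w_\tau=h_{\tau t}^{-1}f(x)$ deform $w$ to $f(x)$ without changing the zero set of $(t,w_\tau,v)$. So the class equals $\pm\theta(c)\times\mu_n\times\mu_e$. It dies in $K\times0$, a compact subset of $Z$. Hence it is zero in $H^J(Z)$.
\end{proof}

\begin{lem}\label{lem:attach}
Let $g:X_1\to M$ be a proper PL map, and let $Z=g^{-1}p$. Let $(K,K_0)$ be a compact polyhedral pair with $\dim K\le J+1$. Let $\alpha:K_0\to Z$ be a PL map that extends to a map $K\to Y_p(g)$. Then there are a simplicial collapse $\rho:X_2\to X_1$ with $\dim(X_2\setminus X_1)\le J+2$, and a PL extension $g':X_2\to M$ of $g$, such that:
\begin{enumerate}
\item[(a)] $g'$ is obtained from $g\rho$ by a deformation in $U$, and $g'(X_2\setminus X_1)\subseteq U$;
\item[(b)] $g'^{-1}p$ contains a subpolyhedron $Z'\supseteq Z$ that is homotopy equivalent to $Z\cup_\alpha K$ relative to $Z$, and $\dim(g'^{-1}p\setminus Z')\le J+2-m$.
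\end{enumerate}
\end{lem}
\begin{proof}
The extension consists of a map $u:K\to g^{-1}U$ extending $\alpha$, and a homotopy in $U$, relative to $K_0$, from $gu$ to the constant map $p$. We may take $u$ to be simplicial. Let $X_2$ be $X_1$ with the simplicial mapping cylinder $C$ of $u$ attached. This cylinder collapses to its base $u(K)$ \cite{Wh}. Let $C_0\subseteq C$ be the cylinder of $\alpha$, and let $Z'$ be the union of $Z$, $C_0$, and the free end $K$.

Define $g'$ to be $g$ on $X_1$ and $p$ on $Z'$. The given homotopy extends this over $C$, with values in $U$. Approximate the extension by a PL map, keeping it fixed on $X_1\cup Z'$. Subdivide so that $X_1\cup Z'$ is a full subcomplex, and move the images of the remaining vertices near $p$ into general position in a chart. Every open simplex outside $X_1\cup Z'$ then meets $g'^{-1}p$ in codimension at least $m$. This proves (b).

The maps $g'$ and $g\rho$ agree on $X_1$ and send $C$ into $U$. Since $C$ is compact and deformation retracts to its base, they differ by a deformation in $U$.
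\end{proof}

\section{Optimality}\label{sec:optimal}

We keep the hypotheses of the last section: $f$ is a PL map on a compact polyhedron, $U$ is connected, $p\in U$, and $r$ is the rank of $\Rob^j_f(U)$.

\begin{thm}\label{thm:optimal}
Let $g$ range over the PL maps obtained from a stabilization of $f$, of any height $N$, by a deformation in $U$.
\begin{enumerate}
\item If $M$ is oriented, then the minimum of $\mathcal P^{j+N}_g(U)$ is $r$.
\item If $k=\Q$ and $m\ne2$, then the minimum of $\beta_{j+N}(g^{-1}p)$ is $r$.
\end{enumerate}
\end{thm}
\begin{proof}
Every such $g$ is proper, and $\Rob^{j+N}_g(U)$ has rank $r$ by Lemma \ref{lem:stab} and Proposition \ref{prop:deform}. So both minima are at least $r$, by Propositions \ref{prop:compare} and \ref{prop:fibers}. To attain them, start with $g$, $Z$, $J$ and $e$ as in Proposition \ref{prop:sweep}. Write $X_1=\Sigma^NX$ and $Y=Y_p(g)$. Applying Lemma \ref{lem:attach} keeps us among the allowed maps.

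\medskip\noindent\emph{Part 1.} For $m=1$ there is nothing to do, by Proposition \ref{prop:compare}. Let $m\ge2$. The kernel of $H_J(Z)\to H_J(Y)$ is bounded by finitely many singular $(J+1)$-chains in $Y$. They give a pair $(K,K_0)$ as in Lemma \ref{lem:attach} for which this kernel vanishes in $Z\cup_\alpha K$. For the resulting map $g'$, the rank of $H_J(Z)\to H_J(g'^{-1}p)$ is at most $r$.

Form $\Epi$ for $g'$ over $U$ in degree $J$. We claim that every element of $\Epi_p\subseteq H_{J+m}(X_2|g'^{-1}p)$ comes from $H_{J+m}(X_1|Z)$. Granting this, the cap product maps $\Epi_p$ into the image of $H_J(Z)$. Hence $\mathcal P^J_{g'}(U)\le r$.

For $m\ge3$ the claim is clear, since $X_2\setminus X_1$ has dimension less than $J+m$. Let $m=2$. List the $(J+2)$-simplices of $X_2$ outside $X_1$ as $\sigma_1,\sigma_2,\dots$, in the order in which the collapse removes them. Each $\sigma_i$ has a $(J+1)$-face $\sigma_i'$, not in $X_1$, whose other cofaces all precede $\sigma_i$. An element of $\Epi_q$ is the germ of a $(J+2)$-cycle along $g'^{-1}q$. It has a locally constant multiplicity on $\Int\sigma_i$ near that fiber. Let $S_i$ be the set of $x\in\Int\sigma_i$ at which every element of $\Epi_{g'(x)}$ has multiplicity zero.

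The set $S_i$ is closed in $\Int\sigma_i$, because a nonzero multiplicity persists at nearby points. It is open, because each stalk of $\Epi$ surjects onto the nearby stalks. Assume inductively that $S_{i'}=\Int\sigma_{i'}$ for all $i'<i$, and take $x\in\Int\sigma'_i$. An element of $\Epi_{g'(x)}$ is a cycle near $x$ with multiplicity zero on the other cofaces of $\sigma'_i$. So its multiplicity on $\sigma_i$ is zero near $x$. By surjectivity $S_i$ is nonempty, and hence $S_i=\Int\sigma_i$. Thus a simplicial representative of an element of $\Epi_p$ lies in $X_1$ near the fiber. This proves the claim.

\medskip\noindent\emph{Part 2, $m\ge3$.} We use the rational Hurewicz theorem \cite{KK}: for an $(e-1)$-connected space with $e\ge2$, the map $\pi_i\otimes\Q\to H_i(-;\Q)$ is an isomorphism for $i\le2e-2$. By Proposition \ref{prop:sweep}(b), the kernel of $H_J(Z)\to H_J(Y)$ has a basis represented by PL maps $S^J\to Z$ that are null-homotopic in $Y$. Apply Lemma \ref{lem:attach} with $K$ the corresponding disjoint union of $(J+1)$-discs. Then $\beta_J(Z')=r$. The rest of the new fiber has dimension at most $J-1$, so $H_J(Z')\to H_J(g'^{-1}p)$ is surjective. Hence $\beta_J(g'^{-1}p)\le r$.

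\medskip\noindent\emph{Part 2, $m=1$.} Suppose that $\beta_J(Z)>r$. We lower $\beta_J(Z)$ by one while keeping properties (a) and (b) of Proposition \ref{prop:sweep}. The result then follows by induction.

Let $\tilde g:\tilde X\to\R$ be the pullback of $g$ to the universal cover of $U$, so that $\tilde X\simeq Y$. The lifts of $p$ cut $\R$ into closed intervals or half-lines. Their preimages $W_i$ form a chain, glued along copies of $Z$. Since $Z$ and $\tilde X$ are $(e-1)$-connected, so is each $W_i$, by van Kampen and Mayer--Vietoris. If all the inclusions $Z\to W_i$ were injective on $H_J$, then Mayer--Vietoris would make $H_J(Z)\to H_J(\tilde X)$ injective. So some nonzero class of $H_J(Z)$ vanishes in a piece $W=\tilde g^{-1}\Lambda$ adjacent to it.

By the rational Hurewicz theorem, a nonzero multiple of this class is represented by a PL map $\alpha:S^J\to Z$ that extends to a PL map $u:D^{J+1}\to W$. Attach the mapping cylinder as in Lemma \ref{lem:attach}. The function $\tilde gu$ takes values in $\Lambda$, and it sends $S^J$ to an endpoint. So we can choose the PL extension $g'$ to have a lift with values in $\Int\Lambda$ on $X_2\setminus(X_1\cup Z')$. To do so, make $X_1\cup Z'$ a full subcomplex and give the other vertices interior values.

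The new fiber is then exactly $Z'\simeq Z\cup_\alpha D^{J+1}$. It is $(e-1)$-connected, and $\beta_J(Z')=\beta_J(Z)-1$. Since $H_J(Z)\to H_J(Z')$ is surjective, the image in the homology of the homotopy fiber is unchanged.
\end{proof}

In Euclidean space this gives an exact formula for each size of perturbation.

\begin{corr}
Let $M=\R^m$ with $m\ne2$, let $k=\Q$, and let $B$ be the open metric ball of radius $\epsilon$ around $p$. Let $f'$ range over the stabilizations of $f$, and let $g$ range over the continuous maps with $\sup|f'-g|<\epsilon$. Then the minimum of $\beta_{j+N}(g^{-1}p)$ is the rank of $\Rob^j_f(B)$.
\end{corr}
\begin{proof}
The lower bound follows from Corollary \ref{corr:metric} and Lemma \ref{lem:stab}. For the upper bound, we rescale as in \cite{FK}. Take $g$ from Theorem \ref{thm:optimal} with $U=B$. The non-constant tracks lie within some distance $\epsilon'<\epsilon$ of $p$. Let $\kappa$ be a homeomorphism, compactly supported in $B$, that moves points radially toward $p$ and carries the closed $\epsilon'$-ball into the open $(\epsilon-\epsilon')$-ball. Then $\kappa g$ has the same fiber over $p$, and $\sup|f'-\kappa g|<\epsilon$.
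\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Theorem \ref{thm:stability} fails for persistent local systems. The other two show that each hypothesis in the second part of Theorem \ref{thm:optimal} is needed.

\begin{ex}\label{ex:unstable}
We localize the construction of \cite[Example 10.3]{MP}. Let $M$ be a connected oriented PL surface with a metric, and let $D\subseteq M$ be a PL disc of diameter at most $\epsilon$. Identify $\partial D$ with $\R/\Z$, and let $T=(\R/\Z)^2$. Form $X$ from $M\setminus\Int D$, $T$ and $D$ as follows. Glue the boundary point $a$ of $M\setminus\Int D$ to $(a,0)$, and glue the boundary point $b$ of $D$ to $(0,b)$. Let $f$ and $g$ both be the inclusion on $M\setminus\Int D$, and put
\[f(a,b)=a+b,\quad f|_D=\mathrm{id},\qquad\qquad g(a,b)=a,\quad g|_D\equiv0\in\partial D.\]
These are proper PL maps. They are $\epsilon$-close, and $g$ misses $\Int D$.

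Consider the bisheaf of $f$ in degree zero. Every fiber is a point or a circle, so $\underline F$ is constant of rank one. Away from $\partial D$ the map $f$ is a homeomorphism, and the cap product is an isomorphism. At $q\in\partial D$, the stalk $\overline F_q$ has a basis of two classes. One is the class of $T$. The other consists of the two half-discs at $q$, joined by a strip in $T$. The structure maps along $\partial D$ are isomorphisms, and the second class restricts to a generator on each side. So $\Epi=\overline F$ and $\Mono=\underline F$, which gives $\mathcal P^0_f(M)=1$. Yet $g$ has empty fibers.

Products with the identity map of a torus or a Euclidean space give such examples for every $m\ge2$.
\end{ex}

\begin{ex}\label{ex:hopf}
Let $f:D^4\to D^3\subseteq\R^3$ be the cone on a PL Hopf map, and let $U=\Int D^3$. By Proposition \ref{prop:euclid}, $\Rob^0_f(U)$ embeds in $H^3(D^4,S^3)=0$. But the Hopf map is essential, so every deformation of $f$ in $U$ hits every point of $U$, as observed in \cite{FK}. Thus stabilization cannot be omitted.

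Next let $f:D^3\to D^3$ be the cone on a PL map of prime degree $\ell$. Then $\Rob^0_f(U)$ has rank zero over $\mathbb F_\ell$ and rank one over $\Q$. The mod $\ell$ Betti numbers of a compact polyhedron are at least the rational ones. So over $\mathbb F_\ell$ the bound is not attained, even stably.
\end{ex}

\begin{ex}\label{ex:surface}
Let $k=\Q$, let $D\subseteq\R^2$ be a square, and let $U=\Int D$. Let $\omega:A\to\partial D$ be the torus bundle with monodromy $(a,b)\mapsto(a,a+b)$. The coordinate $a$ defines a map $A\to\R/\Z$. Let $X$ be its simplicial mapping cylinder, so that $X\simeq S^1$. Extend $\omega$ to a PL map $f:X\to D$ with $f(X\setminus A)\subseteq U$.

Write $[a],[\omega]\in H^1(A)$ for the classes of the two maps to circles. By Proposition \ref{prop:euclid}, $\Rob^1_f(U)_p$ is spanned by the coboundary of $[a]\smile[\omega]$ in $H^3(X,A)$. This product is zero, because $(a,\omega)$ makes $A$ a circle bundle over a torus with Euler number $\pm1$. So $\Rob^1_f(U)=0$. We show that nevertheless $\beta_{1+N}(g^{-1}p)\ge1$ for every map $g$ allowed in Theorem \ref{thm:optimal}.

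Put $J=1+N$, $X_D=g^{-1}D$ and $A'=g^{-1}\partial D$. These spaces are the same for $g$ as for the stabilization from which it was deformed. So $H_{J+1}(X_D)=H_2(X)=0$. Regard $\Lambda_i=\Q[t]/(t-1)^i$ as a local system on $D\setminus p$ with monodromy $t$. Let $\partial_*$ be the connecting homomorphism of
\[0\longrightarrow\Q\xrightarrow{(t-1)^2}\Lambda_3\longrightarrow\Lambda_2\longrightarrow0.\]
The $a$-circle in the torus gives a class in the infinite cyclic cover of $A$ that is annihilated by $(t-1)^2$. Its suspension gives a class $\xi\in H_J(A')$ that vanishes in $H_J(A';\Lambda_3)$. So $\xi$ lies in the image of $\partial_*$. Also, $\xi$ is nonzero in $H_J(X_D)=H_1(X)$.

Let $D_0$ be a small square around $p$. Put $R=g^{-1}D_0$, $W=g^{-1}(D\setminus\Int D_0)$ and $S=R\cap W$. Then $R\simeq g^{-1}p$. Suppose that $H_J(R)=0$. Then $H_{J+1}(W,S)=H_{J+1}(X_D,R)=0$. Since $\Lambda_2$ is an extension of $\Q$ by $\Q$, also $H_{J+1}(W,S;\Lambda_2)=0$. So $H_{J+1}(S;\Lambda_2)\to H_{J+1}(W;\Lambda_2)$ is surjective. By naturality of $\partial_*$, the image of $\xi$ in $H_J(W)$ comes from $H_J(S)$. Its image in $H_J(X_D)$ therefore comes from $H_J(R)=0$. This is a contradiction.
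\end{ex}

\end{document}
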